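\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{alemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Covering complexity in rank two]{Groups of rank two have\\
bounded covering complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

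\begin{abstract}
Let $V$ be an irreducible representation of a connected complex reductive
group $G$. Jezernik and \v{S}penko showed that the number of translates of a
subspace $U$ needed to span $V$ exceeds $\dim V/\dim U$ by a factor at most
logarithmic in $\dim V$. They left open whether this factor is bounded when
$G$ is fixed. We show that it is bounded when $G$ has semisimple rank two, in
particular for $SL_3$, $Sp_4$, and $G_2$. The same holds for special linear
groups of any rank when the coordinates of the highest weight have at most two
orders of magnitude. The proof moves the problem to a parabolic Verma module
and reduces it modulo a prime comparable to the smallest coordinate of the
highest weight.
\end{abstract}
\maketitle

\section*{Introduction}

Let $U_1,\dotsc,U_s$ be linear subspaces of an irreducible representation $V$
of a connected complex reductive group $G$. How large must they be to ensure
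that
\begin{equation}\label{E:span}
  g_1U_1+g_2U_2+\dotsb+g_sU_s\ =\ V
\end{equation}
for general $g_1,\dotsc,g_s\in G$? Their dimensions must sum to at least
$\dim V$, and when $G=GL(V)$ this is enough. When $G$ is fixed and $V$ is
large, the translates of a subspace form a very small subvariety of the
Grassmannian, and they may be far from general position.

Jezernik and \v{S}penko~\cite{JS} measure the loss by the \emph{covering
complexity} $\mathsf{C}(V)$. This is the least number such that, for every
non-zero subspace $U$, at most $\mathsf{C}(V)\lceil\dim V/\dim U\rceil$
translates of $U$ are needed to span $V$. They prove that
$\mathsf{C}(V)\leq 2+\ln\dim V$, and that the logarithm is needed if the group
may vary. They leave open whether $\mathsf{C}(V)$ is bounded on the irreducible
representations of a fixed connected group. They show that it is for $SL_2$,
where $\mathsf{C}(V)=1$. For $SL_3$ they obtain a bound on the symmetric powers
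of $\CC^3$, but not on the other irreducible representations.

We answer this question for all groups of semisimple rank two. The following
is a special case of our main result, Theorem~\ref{T:main}.

\begin{thm*}
There is a constant $C$ with the following property. If $G$ has semisimple rank
at most two, $V$ is any irreducible representation of $G$, and
\[
  \dim U_1+\dotsb+\dim U_s\ \geq\ C\dim V\,,
\]
then~\eqref{E:span} holds for general $g_1,\dotsc,g_s\in G$.
\end{thm*}

Theorem~\ref{T:main} also applies to special linear groups of any rank, but
there it restricts the highest weight. We do not settle the question for any
group of semisimple rank three or more.

Following~\cite{JS}, an averaging inequality reduces the problem to showing
that a bounded number of general translates of a small subspace $W$ meet only
at the origin. We may assume that $W$ is stable under a Borel subgroup. If the
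coordinates of the highest weight are comparable, this keeps the weights of $W$
far from the highest weight, and one finishes by counting zeros of a
polynomial. It does not when the coordinates have very different sizes
$1\ll a\ll b$, as we see in Remark~\ref{R:example}.

In that case we reduce a parabolic Verma module modulo a prime $p$ comparable
to $a$. The $p$-th powers of the root vectors become central, so that all
translates of $W$ are modules over one commutative ring. Specializing along
this ring leads to representations whose highest weights have size $p$ in every
direction, and the count of zeros applies to these. The large center of an
enveloping algebra in characteristic $p$ goes back to Zassenhaus~\cite{Za}, and
it has been used for other problems in characteristic zero, for example
in~\cite{BK}. We also use Jantzen's device of translating a weight onto a wall.

Section~\ref{S:one} fixes notation and recalls the facts that we use.
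Section~\ref{S:two} states Theorem~\ref{T:main} and proves two lemmas about
weights far from the highest weight. The proof of the theorem occupies
Section~\ref{S:three}, apart from one arithmetic statement which is proved in
the Appendix. Section~\ref{S:four} compares our bound with earlier ones and
describes where the method stops.

\section{Definitions and background}\label{S:one}

\subsection{Groups and weights}
The center of $G$ acts on an irreducible representation by scalars, so we may
and do assume that $G$ is semisimple and simply connected. Fix a maximal torus,
simple roots $\alpha_1,\alpha_2,\dotsc$, and a Chevalley basis of the Lie
algebra $\frg$. Let $n$ be the number of positive roots, $\rho$ their half sum,
and $h$ the largest height of a root, which is also the largest height of a
coroot. For a positive root $\alpha$, let $f_\alpha$ be the basis vector of
weight $-\alpha$. These vectors span the nilradical $\frn$ of the Lie algebra
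of a Borel subgroup $B$. Let $N^+$ be the unipotent subgroup generated by the
positive root subgroups. We write $\calU$ for enveloping algebras.

Let $V(\lambda)$ be the irreducible representation with highest weight
$\lambda$. In a module with highest weight $\lambda$, the \emph{depth} of the
weight $\lambda-\beta$ is the height of $\beta$. We grade $\calU(\frn)$ by
depth in the same way, and depths add in tensor products. Subscripts refer to
depth, so that $V_{>d}$ is the sum of the weight spaces of depth greater than
$d$. The largest depth in $V(\lambda)$ is
\begin{equation}\label{E:size}
  |\lambda|\ :=\ \sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle
  \ \leq\ nh\max_i\,\langle\lambda,\alpha_i^\vee\rangle\,.
\end{equation}
For an arbitrary weight $\nu$, we define $V(\nu)$ and $|\nu|$ using the
dominant conjugate of $\nu$.

\subsection{Parabolic Verma modules}\label{S:verma}
Our reference is~\cite[Chapter 9]{Hu}. Let $J$ be a non-empty set of nodes of
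the Dynkin diagram. Let $\frl$ be the Levi subalgebra whose simple roots are
the $\alpha_i$ with $i\notin J$, and let $\frp$ be the sum of $\frl$ and the
positive root spaces. Then $\frg=\fru\oplus\frp$ for an ideal $\fru$ of $\frn$
spanned by root vectors. Set $n':=\dim\fru$. For a dominant weight $\lambda$,
let $F(\lambda)$ be the irreducible $\frl$-module with highest weight
$\lambda$, and set
\[
  M(\lambda)\ :=\ \calU(\frg)\otimes_{\calU(\frp)}F(\lambda)
  \ =\ \calU(\fru)\otimes F(\lambda)\,.
\]
The \emph{level} of the weight $\lambda-\sum c_i\alpha_i$ is
$\sum_{j\in J}c_j$. This grades $M(\lambda)$, $V(\lambda)$, and $\calU(\fru)$,
and superscripts refer to this grading. The group $N^+$ acts on $M(\lambda)$ by
$x(Y\otimes v)=\Ad_x(Y)\otimes xv$, and it preserves each of the
finite-dimensional subspaces $M(\lambda)^{\leq j}$. The natural map
$M(\lambda)\to V(\lambda)$ is an isomorphism in all levels below
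$\min_{j\in J}\langle\lambda+\rho,\alpha_j^\vee\rangle$.

The dimension of $\calU(\fru)^{\leq j}$ is asymptotic to a positive multiple of
$j^{n'}$. Define the \emph{rank} of a graded $\calU(\fru)$-submodule
$\calW\subset M(\lambda)$ by
\[
  \rk\calW\ :=\ \limsup_{j\to\infty}\
  \dim\calW^{\leq j}\big/\dim\calU(\fru)^{\leq j}\,.
\]

\begin{lemma}\label{L:rank}
Suppose that $\calW$ has a finite set of homogeneous generators, and that
$w_1,\dotsc,w_r$ is a maximal subset of them which is independent over
$\calU(\fru)$. Then $\rk\calW\leq r$.
\end{lemma}

\begin{proof}
Let $\calW'$ be generated by $w_1,\dotsc,w_r$. For each remaining generator $w$
there is a homogeneous $Y\neq0$ with $Yw\in\calW'$. Thus $\calW/\calW'$ is a
quotient of a finite sum of shifted modules $\calU(\fru)/\calU(\fru)Y$. As
$\calU(\fru)$ is a domain, each of these has dimension $o(j^{n'})$ in levels at
most $j$.
\end{proof}

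\subsection{Restricted representations}\label{S:restricted}
Let $k$ be an algebraically closed field of characteristic $p$, and let $G_k$
and $\frg_k$ be the corresponding group and Lie algebra. For $y\in\frg_k$, the
element $\xi(y):=y^p-y^{[p]}$ is central in $\calU(\frg_k)$. The map $\xi$ is
additive and $G_k$-equivariant, and it satisfies $\xi(cy)=c^p\xi(y)$ and
$\xi(f_\alpha)=f_\alpha^p$. A module is \emph{restricted} if every $\xi(y)$
annihilates it. Representations of $G_k$ are restricted. See~\cite{Ja98} for
these facts.

Write $L(\mu)$ for the simple $G_k$-module with highest weight $\mu$. The
simple restricted $\frg_k$-modules are the $L(\mu)$ with $\mu$
\emph{restricted}, that is, $0\leq\langle\mu,\alpha_i^\vee\rangle<p$ for all
$i$~\cite[II.3.15]{Ja03}. The \emph{baby Verma module} of weight $\mu$ is the
universal restricted module generated by a highest weight vector of weight
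$\mu$. It is graded by the weight lattice, and as an $\frn_k$-module it is
$\calU(\frn_k)/(f_\alpha^p:\alpha>0)$. We use the strong linkage principle in
the following form~\cite[II.9.15]{Ja03}.

\begin{prop}\label{P:linkage}
The highest weight of each graded composition factor of the baby Verma module
of weight $\mu$ is obtained from $\mu$ by a sequence of steps
$\eta\mapsto\eta-j\alpha$, where $\alpha$ is a positive root, $j>0$, and
$j\equiv\langle\eta+\rho,\alpha^\vee\rangle\pmod p$.
\end{prop}

Write $\|c\|$ for the distance from an integer $c$ to $p\ZZ$. For a real number
$0<t<p$, we say that a weight $\mu$ is \emph{$t$-separated} if, for every root
$\alpha$, the number $\|\langle\mu+\rho,\alpha^\vee\rangle\|$ is either $0$ or
greater than $t$.

\begin{lemma}\label{L:separated}
Suppose that $\mu$ is $t$-separated.
\begin{enumerate}
\item[(i)] Every composition factor over $\frg_k$ of the baby Verma module of
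 weight $\mu$ has the form $L(\mu')$ with $\mu'$ restricted and $t$-separated.
\item[(ii)] If $\mu$ is restricted and $v\in L(\mu)$ is a highest weight
 vector, then $Y\mapsto Yv$ is an isomorphism
 $\calU(\frn_k)_{\leq t}\to L(\mu)_{\leq t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $p$, each step in Proposition~\ref{P:linkage} applies a reflection to
$\eta+\rho$. This preserves $t$-separation, which proves~(i). A step starting
from $\mu$ has $j>t$. Thus the kernel of the map from the baby Verma module to
$L(\mu)$ lies in depths greater than $t$. The relations $f_\alpha^p$ also have
depth greater than $t$, which proves~(ii).
\end{proof}

\subsection{General translates and specialization}\label{S:special}
We need the following averaging inequality. It is~\cite[Corollary~2.4]{JS},
which extends an argument of Ingrosso~\cite{In}.

\begin{prop}\label{P:average}
If $W,W'$ are subspaces of an irreducible representation $V$ of $G$, then
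$\dim(W\cap gW')\leq\dim W\cdot\dim W'/\dim V$ for general $g\in G$.
\end{prop}

Let $\calO$ be a valuation ring with fraction field $\mathbb{F}$ and residue
field $k$, and let $\Lambda$ be a free $\calO$-module of finite rank. The
\emph{specialization} of a subspace $S\subset\mathbb{F}\otimes\Lambda$ is the
image of $S\cap\Lambda$ in $k\otimes\Lambda$. The module
$\Lambda/(S\cap\Lambda)$ is finitely generated and torsion-free, hence free.
Therefore specialization preserves dimension. It also preserves inclusions, so
subspaces with non-zero intersection specialize to subspaces with non-zero
intersection. It commutes with automorphisms of $\Lambda$, and an endomorphism
of $\Lambda$ which preserves $S$ also preserves its specialization.

\section{Spanning and statement of the main theorem}\label{S:two}

\subsection{Statement of results}
For a dominant weight $\lambda$, set
\[
  \ell_i\ :=\ \langle\lambda+\rho,\alpha_i^\vee\rangle\,,\qquad
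  a\ :=\ \min_i\ell_i\,,\qquad b\ :=\ \max_i\ell_i\,.
\]
Given $\kappa\geq1$, we say that $\lambda$ has \emph{two scales within
$\kappa$} if every $\ell_i$ satisfies $\ell_i\leq\kappa a$ or
$\ell_i\geq b/\kappa$. When $G$ has rank at most two, every dominant weight has
two scales within $1$.

\begin{thm}\label{T:main}
Suppose that $G$ has rank two or is a special linear group, and let
$\kappa\geq1$. There is a constant $C=C(G,\kappa)$ such that the following
holds whenever $\lambda$ has two scales within $\kappa$. If $U_1,\dotsc,U_s$
are subspaces of $V=V(\lambda)$ with $\sum_i\dim U_i\geq C\dim V$, then
$g_1U_1+\dotsb+g_sU_s=V$ for general $g_1,\dotsc,g_s\in G$.
\end{thm}

There are finitely many root systems of rank at most two, so this implies the
theorem of the Introduction. Taking the $U_i$ equal gives the following.

\begin{cor}
The covering complexity is bounded on the irreducible representations of
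connected reductive groups of semisimple rank at most two.
\end{cor}

A maximal compact subgroup is Zariski dense in $G$, so the same is true for
compact connected Lie groups of rank at most two. There is also a non-linear
version.

\begin{cor}\label{C:cones}
With $G$, $V$, and $C$ as in Theorem~$\ref{T:main}$, let $X_1,\dotsc,X_s$ be
irreducible subvarieties of $V$ with $\sum_i\dim X_i\geq C\dim V$. Then
$g_1X_1+\dotsb+g_sX_s$ is dense in $V$ for general $g_1,\dotsc,g_s\in G$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:main} to tangent spaces of the $X_i$ at smooth points. The
addition map then has surjective differential at a smooth point.
\end{proof}

\subsection{Two lemmas on depth}
The first lemma holds over an algebraically closed field $k$ of any
characteristic, where $L(\mu)$ means $V(\mu)$ if $k=\CC$. Multiplying the
positive root subgroups in a fixed order identifies $N^+$ with $k^n$. A
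\emph{grid of side $q$} is a subset $S^n\subset N^+$, where $S\subset k$ has
$q$ elements.

\begin{lemma}\label{L:grid}
Let $d>0$, and let $\mu$ be dominant with $h|\mu|\leq qd$. If $x_1,\dotsc,x_m$
are the points of a grid of side $q$, then $\bigcap_i x_iL(\mu)_{>d}=0$.
\end{lemma}

\begin{proof}
Let $v^*$ be the coordinate of $L(\mu)$ along its highest weight vector. For
$w\in L(\mu)$, define a polynomial on $N^+$ by $\varphi_w(x):=v^*(x^{-1}w)$. If
$w\neq0$, then the span of $N^+w$ contains a non-zero $N^+$-fixed vector, which
must be a highest weight vector. Thus $\varphi_w\neq0$.

Weight each coordinate of $N^+$ by the height of its root. If $w$ has depth
$j$, then $\varphi_w$ is homogeneous of weighted degree $j$, so each of its
monomials has ordinary degree between $j/h$ and $j$. It follows that
$\deg\varphi_w\leq|\mu|$ for all $w$, and that $\varphi_w$ has multiplicity
greater than $d/h$ at the identity when $w\in L(\mu)_{>d}$.

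Suppose that $w\neq0$ lies in the intersection. Since
$\varphi_w(x_ix)=\varphi_{x_i^{-1}w}(x)$, the polynomial $\varphi_w$ has
multiplicity greater than $d/h$ at every $x_i$. The Schwartz--Zippel lemma with
multiplicities~\cite{DKSS} states that the multiplicities of a non-zero
polynomial $\varphi$ at the points of a grid of side $q$ sum to at most
$q^{n-1}\deg\varphi$. Hence
\[
  q^nd/h\ <\ \sum_i\mult_{x_i}\varphi_w\ \leq\ q^{n-1}|\mu|\,,
\]
contrary to the hypothesis.
\end{proof}

For the second lemma, $k$ has characteristic $p$.

\begin{lemma}\label{L:deep}
Let $\mu$ be restricted and $t$-separated, and let $E$ be a highest weight
module for $G_k$ in which all depths are at most $t/4$. Then every
$\frn_k$-stable subspace of $E\otimes L(\mu)$ of dimension at most $(t/2nh)^n$
is contained in $E\otimes L(\mu)_{>t/4}$.
\end{lemma}

\begin{proof}
Let $w$ be a vector outside $E\otimes L(\mu)_{>t/4}$. Its non-zero component
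$w_0$ of least depth has depth at most $t/2$. We claim that $Yw\neq0$ for every
non-zero $Y\in\calU(\frn_k)_{\leq t/2}$. By considering components of least
depth, it suffices to show that $Yw_0\neq0$ when $Y$ is homogeneous.

Order a weight basis $e_1,e_2,\dotsc$ of $E$ by increasing depth. Write
$w_0=\sum_je_j\otimes v_j$, and let $j$ be the first index with $v_j\neq0$. As
$\frn_k$ strictly increases depth in $E$, the coefficient of $e_j$ in $Yw_0$ is
$Yv_j$. By Lemma~\ref{L:separated}(ii), $v_j=Y'v$ for some non-zero
$Y'\in\calU(\frn_k)_{\leq t/2}$. Since $\calU(\frn_k)$ is a domain, $YY'$ is a
non-zero element of $\calU(\frn_k)_{\leq t}$, and the same lemma gives
$Yv_j\neq0$. This proves the claim.

The ordered monomials in the $f_\alpha$ with all exponents at most $t/2nh$ lie
in $\calU(\frn_k)_{\leq t/2}$, and there are more than $(t/2nh)^n$ of them.
Thus an $\frn_k$-stable subspace containing $w$ has dimension greater than
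$(t/2nh)^n$.
\end{proof}

\begin{remark}\label{R:example}
Lemma~\ref{L:grid} by itself does not suffice for Theorem~\ref{T:main}. Let
$G=SL_3$, $(\ell_1,\ell_2)=(b,a)$, and $J=\{1\}$. A lowest weight vector of
$F(\lambda)$ generates a $B$-stable subspace $W\subset V(\lambda)$ of dimension
at most $\binom{a+b}{2}$, whereas $\dim V(\lambda)=ab(a+b)/2$. Thus $W$
occupies at most a fraction $2/a$ of $V(\lambda)$. Yet it contains a vector of
depth $a-1$, so Lemma~\ref{L:grid} would need a grid of side at least $b/a$.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:three}

Fix $G$ and $\kappa$ as in Theorem~\ref{T:main}, and let $\delta\leq1$ be the
constant of Lemma~\ref{L:wall}, which depends only on $G$. Set
\[
  K:=18nh\kappa\,,\qquad
  q:=\Bigl\lceil\frac{8nh^2K}{\delta}\Bigr\rceil\,,\qquad
  m:=q^n\,,\qquad
  \varepsilon:=\Bigl(\frac{\delta}{8n^2h^2K\kappa}\Bigr)^{n}.
\]
Let $\lambda$ have two scales within $\kappa$, and set $V:=V(\lambda)$. We use
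the notation of Section~\ref{S:verma} with $J:=\{j:\ell_j\geq b/\kappa\}$. The
proof has three stages, each of which is used in the next.

\begin{thm}\label{T:stages}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] Let $\calW_1,\dotsc,\calW_m$ be $\frn$-submodules of $M(\lambda)$,
 graded by level, with
 \begin{equation}\label{E:rank}
   (2Ka)^{n'}\rk\calW_i\ \leq\ (\delta a/2nh)^n\,.
 \end{equation}
 Then $\bigcap_ix_i\calW_i=0$ for some $x_1,\dotsc,x_m\in N^+$.
\item[(ii)] Let $W_1,\dotsc,W_m$ be $B$-stable subspaces of $V$ of dimension at
 most $\varepsilon\dim V$. Then $V^{<b/2\kappa}\cap\bigcap_ix_iW_i=0$ for some
 $x_1,\dotsc,x_m\in N^+$.
\item[(iii)] Let $W_1,\dotsc,W_{m^2}$ be arbitrary subspaces of $V$ of
 dimension at most $\varepsilon\dim V$. Then $\bigcap_ig_iW_i=0$ for some
 $g_1,\dotsc,g_{m^2}\in G$.
\end{enumerate}
\end{thm}

Statement~(iii) implies Theorem~\ref{T:main} with
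$C:=m^2(1+\ln(1/\varepsilon))$, as follows. Each $U_i$ has dimension at most
$\dim V$. We may therefore choose greedily $m^2$ disjoint sets of indices so
that, in each set, the numbers $\dim U_i/\dim V$ sum to at least
$\ln(1/\varepsilon)$. Apply Proposition~\ref{P:average} repeatedly to the
annihilators in $V^*$ of the subspaces in one set. They have translates whose
intersection has dimension at most
\[
  \dim V\cdot\prod_i\Bigl(1-\frac{\dim U_i}{\dim V}\Bigr)
  \ \leq\ \varepsilon\dim V\,.
\]
The highest weight of $V^*$ has the same coordinates as $\lambda$, possibly
permuted, so~(iii) applies to these $m^2$ intersections. Thus the annihilators
of the $U_i$ have translates which meet only at the origin, and~\eqref{E:span}
holds for some $g_1,\dotsc,g_s$. Since~\eqref{E:span} is an open condition, it
holds for general $g_1,\dotsc,g_s$.

\subsection{A change of highest weight}\label{S:change}
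By Bertrand's postulate, there is a prime $p$ with $Ka<p\leq2Ka$.
Lemma~\ref{L:wall} provides a number $t$ with $\delta a\leq t\leq a$, and a
weight $\nu$ with $|\nu|\leq t/4$, such that $\lambda':=\lambda-\nu$ is
$t$-separated. Set $E:=V(\nu)$.

The $\alpha_i$-string through a weight $\eta$ of $E$ shows that
$|\langle\eta,\alpha_i^\vee\rangle|\leq|\nu|\leq a/4$. Hence
$\langle\lambda'+\eta+\rho,\alpha_i^\vee\rangle\geq a/2>0$, so that
$\lambda'+\eta$ is dominant. Likewise $\lambda'$ is dominant. For $i\notin J$
we have $\langle\lambda',\alpha_i^\vee\rangle\leq2\kappa a$, and so
\begin{equation}\label{E:small}
  \text{all depths in $F(\lambda')$ are at most $2nh\kappa a$, which is less
  than $p$.}
\end{equation}

\begin{lemma}\label{L:summand}
$M(\lambda)$ is a direct summand of $X:=E\otimes M(\lambda')$.
\end{lemma}

\begin{proof}
Since every $\lambda'+\eta$ is dominant, the $\frl$-module
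$E\otimes F(\lambda')$ is the sum of the $F(\lambda'+\eta)$, where $\eta$ runs
over the weights of $E$ with multiplicity. Thus $X$ has a filtration with
quotients $M(\lambda'+\eta)$. The extremal weight $\nu$ occurs once, and
distinct dominant weights have distinct central characters. The summand of $X$
belonging to the central character of $\lambda$ is therefore $M(\lambda)$.
\end{proof}

The inclusion $M(\lambda)\subset X$ shifts levels by a constant. It is
$N^+$-equivariant, as $N^+$ acts on both modules by exponentiating locally
nilpotent elements of $\frg$.

\subsection{Proof of Theorem~\ref{T:stages}(i)}
We regard the $\calW_i$ as subspaces of $X$ and specialize them twice.

For the first specialization, choose a valuation ring $\calO$ with fraction
field $\CC$ whose residue field $k$ has characteristic $p$. This field is
algebraically closed. Let $E_\calO\subset E$ and $F_\calO\subset F(\lambda')$
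be the lattices generated from highest weight vectors by the divided powers of
the root vectors of $\frg$ and of $\frl$, respectively. Set
\[
  M_\calO\ :=\ \calU(\frg_\calO)\otimes_{\calU(\frp_\calO)}F_\calO
  \qquad\text{and}\qquad X_\calO\ :=\ E_\calO\otimes M_\calO\,.
\]
The lattice $X_\calO$ is stable under $\frg_\calO$ and $N^+(\calO)$, and it is
free of finite rank in each level. A bar denotes reduction to $k$.

Choose $x_1,\dotsc,x_m\in N^+(\calO)$ whose reductions form a grid of side $q$.
Suppose, for a contradiction, that $\bigcap_ix_i\calW_i\neq0$. Specializing
level by level gives $\frn_k$-stable subspaces
$\overline{\calW}_i\subset\overline{X}$, with the same dimension as $\calW_i$
in every level. A common non-zero vector of the $x_i\calW_i$ lies in some
$X^{\leq j}$, which is $N^+$-stable. Thus Section~\ref{S:special} shows that
$\bigcap_i\overline{x}_i\overline{\calW}_i\neq0$.

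Let $Z\subset\calU(\fru_k)$ be the polynomial ring generated by the
$f_\alpha^p$ with $f_\alpha\in\fru_k$. It is central in $\calU(\frg_k)$.

\begin{lemma}\label{L:center}
$\overline{X}$ is a free $Z$-module of finite rank. Each
$\overline{x}_i\overline{\calW}_i$ is a $Z$-submodule whose rank over $Z$ is at
most $(t/2nh)^n$.
\end{lemma}

\begin{proof}
As $\overline{E}$ is restricted, $\xi(y)$ acts on $\overline{X}$ as
$1\otimes\xi(y)$. The module $\overline{M}=\calU(\fru_k)\otimes\overline{F}$ is
free of finite rank over $Z$ by the Poincar\'e--Birkhoff--Witt theorem, and so
the same is true of $\overline{X}$.

For $y\in\frp_k$, the central element $\xi(y)$ annihilates the generating
subspace $\overline{F}$, so it annihilates $\overline{M}$ and $\overline{X}$.
Thus $Z$ is the algebra of operators on $\overline{X}$ generated by all the
$\xi(y)$ with $y\in\frg_k$. Since $\xi$ is equivariant, conjugation by
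$\overline{x}_i$ is an automorphism of this algebra. Now $\overline{\calW}_i$
is a $Z$-submodule because it is $\frn_k$-stable. It follows that
$\overline{x}_i\overline{\calW}_i$ is a $Z$-submodule of the same rank.

Let $R$ be this rank. Choose $R$ elements of $\overline{\calW}_i$ which are
independent over $Z$, and suppose that they lie in levels at most $j_0$. For
all $j$ we have
\[
  R\cdot\dim\calU(\fru)^{\leq(j-j_0)/p}\ =\ R\cdot\dim Z^{\leq j-j_0}
  \ \leq\ \dim\overline{\calW}_i^{\,\leq j}\,.
\]
Letting $j\to\infty$ gives $R\leq p^{n'}\rk\calW_i$. The bound follows
from~\eqref{E:rank}, as $p\leq2Ka$ and $\delta a\leq t$.
\end{proof}

For the second specialization, let $\frm\subset Z$ be the ideal generated by
the $f_\alpha^p$. The lexicographic order on monomials defines a valuation ring
$\calO'$ of the fraction field of $Z$. It contains $Z$, its maximal ideal
contains $\frm$, and its residue field is $k$. Extend the scalars of
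$\overline{x}_i\overline{\calW}_i$ to the fraction field of $Z$, and specialize
with respect to the lattice $\calO'\otimes_Z\overline{X}$. We obtain subspaces
\[
  S_1,\dotsc,S_m\ \subset\ \overline{X}/\frm\overline{X}
  \ =\ \overline{E}\otimes(\overline{M}/\frm\overline{M})\,.
\]
By Lemma~\ref{L:center} and Section~\ref{S:special}, they have dimension at
most $(t/2nh)^n$ and contain a common vector $w\neq0$. Since $\frg_k$ acts
$Z$-linearly, $S_i$ is stable under $\Ad_{\overline{x}_i}(\frn_k)$.

The module $\overline{M}/\frm\overline{M}$ is restricted. By~\eqref{E:small},
only divided powers of exponent less than $p$ are needed to generate
$F_\calO$, so this module is generated over $\frg_k$ by its highest weight
vector. It is therefore a quotient of the baby Verma module of weight
$\lambda'$. By Lemma~\ref{L:separated}(i), $\overline{X}/\frm\overline{X}$ has
a filtration $0=X_0\subset X_1\subset\dotsb$ by $\frg_k$-submodules in which
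every quotient has the form $\overline{E}\otimes L(\mu)$, with $\mu$ restricted
and $t$-separated.

Let $l$ be minimal with $w\in X_l$, and identify $X_l/X_{l-1}$ with
$\overline{E}\otimes L(\mu)$. The images $S_i'$ of $S_i\cap X_l$ in this
quotient all contain the image of $w$, which is not zero. The action of
$\frg_k$ on $\overline{E}\otimes L(\mu)$ comes from an action of $G_k$, and
with respect to this action $\overline{x}_i^{-1}S_i'$ is $\frn_k$-stable. By
Lemma~\ref{L:deep},
\[
  S_i'\ \subset\ \overline{x}_i\bigl(\overline{E}\otimes L(\mu)_{>t/4}\bigr)
  \ =\ \overline{E}\otimes\overline{x}_iL(\mu)_{>t/4}\,.
\]
Hence $\bigcap_i\overline{x}_iL(\mu)_{>t/4}\neq0$. But $\mu$ is restricted,
so~\eqref{E:size} gives
\[
  h|\mu|\ \leq\ nh^2p\ \leq\ 2nh^2Ka\ \leq\ q\delta a/4\ \leq\ qt/4\,.
\]
This contradicts Lemma~\ref{L:grid}.\hfill\qed

\subsection{Proof of Theorem~\ref{T:stages}(ii)}
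Set $d:=b/2\kappa$. By our choice of $J$, we may identify $M(\lambda)^{<2d}$
with $V^{<2d}$. A $B$-stable subspace $W\subset V$ is graded by level, and
$W^{<d}$ is stable under $\frn\cap\frl$. Therefore
\[
  \calW\ :=\ \calU(\fru)\,W^{<d}\ \subset\ M(\lambda)
\]
is a graded $\frn$-submodule. We show that it satisfies~\eqref{E:rank} when
$\dim W\leq\varepsilon\dim V$.

From a homogeneous basis of $W^{<d}$, choose a maximal subset $w_1,\dotsc,w_r$
which is independent over $\calU(\fru)$. The direct sum of the spaces
$\calU(\fru)^{<d}w_j$ lies in $M(\lambda)^{<2d}$, so it maps injectively to
$W$. Counting monomials with all exponents less than $d/nh$, we find that
\[
  r\,(d/nh)^{n'}\ \leq\ r\dim\calU(\fru)^{<d}\ \leq\ \varepsilon\dim V\,.
\]
In Weyl's dimension formula, each factor
$\langle\lambda+\rho,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle$ is a
weighted average of the $\ell_i$. It is at most $\kappa a$ for the $n-n'$
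positive roots of $\frl$, and at most $b$ for the others. Thus
$\dim V\leq(\kappa a)^{n-n'}b^{n'}$, and Lemma~\ref{L:rank} gives
\[
  \rk\calW\ \leq\ r\ \leq\ \varepsilon\,(\kappa a)^{n-n'}(2nh\kappa)^{n'}\,.
\]
Consequently
\[
  (2Ka)^{n'}\rk\calW\ \leq\ \varepsilon\,(4nhK\kappa a)^n
  \ =\ (\delta a/2nh)^n\,.
\]

Apply this construction to $W_1,\dotsc,W_m$, and take $x_1,\dotsc,x_m$
from~(i). As $N^+$ preserves $V^{<d}$, we have
\[
  V^{<d}\cap x_iW_i\ =\ x_iW_i^{<d}\ \subset\ x_i\calW_i\,.
\]
The intersection of these spaces is therefore zero.\hfill\qed

\subsection{Proof of Theorem~\ref{T:stages}(iii)}
By Borel's fixed point theorem, the closure of the $G$-orbit of $W_i$ in its
Grassmannian contains a $B$-stable subspace. It also contains every translate
of that subspace. Having zero intersection is an open condition on a product of
Grassmannians, so we may assume that each $W_i$ is $B$-stable.

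Divide the $W_i$ into $m$ sets of size $m$. By~(ii), the subspaces in the
$j$th set have translates whose intersection $H_j$ satisfies
$H_j\cap V^{<d}=0$, where again $d=b/2\kappa$. Let $\gamma$ be a one-parameter
subgroup of the maximal torus such that, up to a common scalar, $\gamma(z)$
acts in level $l$ by $z^{cl}$ for some fixed $c>0$. As $z\to\infty$, the
subspace $\gamma(z)H_j$ tends to the span of the components of greatest level
of the vectors in $H_j$. These components have level at least $d$. Depth is
never less than level, so the limit is contained in $V_{>d/2}$.

By~\eqref{E:size}, we have $h|\lambda|\leq nh^2b\leq qd/2$. Let
$y_1,\dotsc,y_m$ be a grid of side $q$ in $N^+$. Lemma~\ref{L:grid}, now over
$\CC$, gives $\bigcap_jy_jV_{>d/2}=0$. By openness,
$\bigcap_jy_j\gamma(z)H_j=0$ for all sufficiently large $z$. This is an
intersection of one translate of each $W_i$.\hfill\qed

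\section{Comparison with other bounds}\label{S:four}

\subsection{Covering complexity}
Proposition~\ref{P:average} alone gives~\eqref{E:span} when
$\sum\dim U_i>\dim V\ln\dim V$. Theorem~\ref{T:main} replaces this logarithm by
a constant. In the terminology of~\cite{JS}, Theorem~\ref{T:stages}(iii) is the
completion step which follows the growth step.

The constant cannot be $1$. By~\cite[Theorem~D]{JS}, we have
$\liminf_j\mathsf{C}(V(j\lambda))\geq\dim G/B$ for regular $\lambda$. The
supremum of the covering complexity is thus at least $3$, $4$, and $6$ for
$SL_3$, $Sp_4$, and $G_2$, respectively. Our constant is explicit but far
larger, and we have not tried to optimize it.

\subsection{Secant varieties}
Let $X\subset V$ be a non-zero irreducible $G$-stable cone. Taveira Blomenhofer
and Casarotti~\cite{BC} showed that a general vector of $V$ is a sum of roughly
$\dim V/\dim X+\dim X$ points of $X$, for any $G$. For the representations of
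Theorem~\ref{T:main}, Corollary~\ref{C:cones} shows that
$\lceil C\dim V/\dim X\rceil$ points suffice. Their bound is the better one for
small cones, and ours is better once $\dim X$ is a large multiple of
$\sqrt{\dim V}$.

\subsection{Higher rank}
The hypotheses of Theorem~\ref{T:main} enter in two places. The restriction on
$G$ is used only in Lemma~\ref{L:wall}, where we move a weight onto all nearby
walls at once. In other types the intersection of those walls need not contain
a weight. The restriction to two scales is used in
Theorem~\ref{T:stages}(ii), where one prime must be comparable to every
$\ell_i$ with $i\notin J$. We do not know whether the covering complexity stays
bounded when there are three widely separated scales, even for $SL_4$.

\appendix

\section{Weights near a wall}

We keep the notation $\ell_i$, $a$, $b$ of Section~\ref{S:two} and $\|\cdot\|$
of Section~\ref{S:restricted}. Set $\delta:=1/1000$ if $G$ has rank two, and
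$\delta:=(8n+2)^{-n-1}$ if $G$ is a special linear group of another rank.

\begin{alemma}\label{L:wall}
Let $\lambda$ be dominant and let $p\geq18a$ be prime. There is a number $t$
with $\delta a\leq t\leq a$, and a weight $\nu$ with $|\nu|\leq t/4$, such that
$\lambda-\nu$ is $t$-separated.
\end{alemma}

\begin{proof}
For a positive root $\alpha$, write
$c_\alpha:=\langle\lambda+\rho,\alpha^\vee\rangle$.

Suppose first that $G$ has rank two. The coefficients of a positive coroot in
the simple coroots lie between $0$ and $3$. For distinct positive roots
$\alpha,\beta$ we thus have $c_\alpha=xb+ya$ and $c_\beta=x'b+y'a$, with
$x,y,x',y'\in\{0,1,2,3\}$ and $1\leq|x'y-xy'|\leq9$. Since $p\geq18a$,
\[
  a\ \leq\ \|(x'y-xy')a\|\ =\ \|x'c_\alpha-xc_\beta\|
  \ \leq\ 3\|c_\alpha\|+3\|c_\beta\|\,.
\]
Choose $\alpha$ so that $e:=\|c_\alpha\|$ is least. Then
$\|c_\beta\|\geq a/6$ for every other positive root $\beta$.

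If $e>a/1000$, take $\nu:=0$ and $t:=a/1000$. Otherwise, let $\omega$ be a
conjugate of a fundamental weight with $\langle\omega,\alpha^\vee\rangle=1$.
Take $t:=a/10$ and $\nu:=\pm e\omega$, with the sign chosen so that $p$ divides
$c_\alpha-\langle\nu,\alpha^\vee\rangle$. For the other positive roots,
\[
  \|c_\beta-\langle\nu,\beta^\vee\rangle\|\ \geq\ a/6-3e\ >\ t\,.
\]
In rank two we have $|\omega|\leq10$, with equality for the adjoint
representation of $G_2$. Thus $|\nu|\leq a/100\leq t/4$.

Now suppose that $G=SL_{r+1}$. Represent $\lambda+\rho$ by an integer vector
$(z_0,\dotsc,z_r)$, so that the $c_\alpha$ are the $n$ differences $z_i-z_j$
with $i<j$. Set $Q:=8n+2$. One of the $n+1$ intervals $(a/Q^{l+1},\,a/Q^l]$
with $0\leq l\leq n$ contains none of the numbers $\|z_i-z_j\|$. Write this
interval as $(e,Qe]$, and set $t:=8ne$. Then $a/Q^{n+1}\leq t\leq a$.

As $Q\geq2$, the condition $\|z_i-z_j\|\leq e$ is an equivalence relation on
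the indices. Choose a representative of each class, and let $i^*$ be the
representative of the class of $i$. Let $\nu_i$ be the integer of least
absolute value which is congruent to $z_i-z_{i^*}$ modulo $p$. These integers
have absolute value at most $e$, so they define a weight $\nu$ with
\[
  |\nu|\ =\ \sum_{i<j}|\nu_i-\nu_j|\ \leq\ 2ne\ =\ t/4\,.
\]
The coordinates of $\lambda-\nu+\rho$ are congruent to the $z_{i^*}$. Since
$\|z_{i^*}-z_{j^*}\|$ is either $0$ or greater than $Qe>t$, the weight
$\lambda-\nu$ is $t$-separated.
\end{proof}

\end{document}
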